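\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Representation spaces of arborescent links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every arborescent link $K$ we compute the Zariski tangent space at every point of the space $R(K;\bi)$ of meridian-traceless $SU(2)$ representations. We determine exactly which points are non-degenerate and which are Morse--Bott. For a Montesinos knot, all points are Morse--Bott if and only if at most one pair of denominators has a common factor. For arborescent knots in general, deciding degeneracy from the weighted tree is NP-complete.
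\end{abstract}
\maketitle

\section{Introduction}
Identify $SU(2)$ with the unit quaternions and its Lie algebra with the space $V$ of imaginary quaternions. For a link $K\subset S^3$ put
\[
R(K;\bi)=\{\rho\in\Hom(\pi_1(S^3\setminus K),SU(2)) \mid \rho(m)^2=-1\text{ for all meridians }m\}.
\]
Let $G$ be the quotient of $\pi_1(S^3\setminus K)\times\{\pm1\}$ by the relations $m^2=-1$. Then $R(K;\bi)$ consists of the representations of $G$ with $-1\mapsto-1$. Its Zariski tangent space at $\rho$ is the space of cocycles $Z^1_\rho=Z^1(G;V_{\operatorname{Ad}\rho})$, see \cite{W}. We call $\rho$ \emph{non-degenerate} if the corresponding cohomology group $H^1_\rho$ vanishes. We call $\rho$ \emph{Morse--Bott} if, near $\rho$, the space $R(K;\bi)$ is a smooth manifold of dimension $\dim Z^1_\rho$. The space $R(K;\bi)$ is given either name if all of its points are.

Zentner \cite[Section 5]{Z} proved that $R(K;\bi)$ is non-degenerate for the pretzel knots $P(p,q,r)$ with $p,q,r$ pairwise coprime. He noted that this fails for $P(3,3,3)$, and he predicted the generic dimension of $H^1_\rho$ for more strands. We solve both non-degeneracy problems for all arborescent links, with no arithmetic or genericity assumption. For Montesinos knots the answer is the following.

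\begin{theorem}\label{A}
Let $K$ be a Montesinos knot with $n\geq3$ rational tangles, with denominators $\alpha_1,\dots,\alpha_n\geq2$. Then $R(K;\bi)$ is Morse--Bott if and only if $\gcd(\alpha_i,\alpha_j)>1$ for at most one pair $i<j$. It is non-degenerate if and only if this holds and $n=3$.
\end{theorem}

A general arborescent link is given by a weighted tree $\Gamma$ with plumbing matrix $A$. In Sections 2 and 3 we associate the following data to a representation $\rho$. There is a set $\Lambda$ of \emph{central} vertices. Each $v\in\Lambda$ carries a polygon on $S^2$ which has $m_v$ sides of length different from $0$ and $\pi$, and which spans a subspace of dimension $r_v$. The vertex is \emph{flat} if $m_v\geq3$ and $r_v=2$. An edge with two central ends is a \emph{hinge}, and $\rho$ can be \emph{bent} along its hinges. Finally, each vertex has a subspace $U_v\subseteq V$. Let $q_\rho$ be the quadratic form $\sum A_{vw}\langle t_v,t_w\rangle$ on $\bigoplus U_v$, and let $q'_\rho$ be its restriction to the sum over the vertices that are not flat. Our main result is proved in Section 5.

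\begin{theorem}\label{B}
Let $K$ be any arborescent link, and let $\rho\in R(K;\bi)$ have $b$ hinges and $f$ flat vertices.
\begin{enumerate}
\item We have
\[
\dim Z^1_\rho=3+b+\sum_{v\in\Lambda}(m_v-r_v)+\nul q_\rho .
\]
\item The representation $\rho$ is Morse--Bott if and only if $\nul q'_\sigma\geq\nul q_\rho+f$ for every bending $\sigma$ of $\rho$.
\end{enumerate}
\end{theorem}

Here $\nul$ denotes the nullity. To obtain $\dim H^1_\rho$ one subtracts $3$, or $2$ if $\rho$ is abelian. Part (1) gives a finite test for non-degeneracy (Corollary \ref{nondeg}). For many trees, including the definite ones, part (2) says simply that no vertex is flat (Corollary \ref{regular}).

Section 6 derives Theorem \ref{A}, using the arithmetic of Section 4. Section 7 shows that, unless $\mathrm P=\mathrm{NP}$, the test of Theorem \ref{A} has no polynomial-time extension to all trees.

\begin{theorem}\label{C}
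Let an arborescent knot $K$ be given by a tree with weights written in binary. Deciding whether $R(K;\bi)$ has a degenerate point is NP-complete. Deciding whether it has a point that is not Morse--Bott is NP-hard.
\end{theorem}

\subsection{Relation to instanton knot homology}
The space $R(K;\bi)$ is the critical set of the Chern--Simons functional in Kronheimer and Mrowka's theory \cite{KM1,KM2}. The Morse--Bott property of the representation space is equivalent to that of the functional; compare \cite[Section 9.2]{DS}. Theorem \ref{A} therefore lists the Montesinos knots for which the unperturbed functional is Morse--Bott. No gauge theory is used below.

\subsection{Relation to earlier work on traceless representations}
The description of representations of pretzel knots by spherical polygons is due to Zentner \cite{Z}. Chen \cite{C1,C2} determined the trace-free $SL(2,\mathbb C)$ representations of Montesinos links, and gave a recursive method to find them for arborescent links. Section 3 can be regarded as a unitary form of these descriptions. Traceless character varieties of tangles and their sums are studied in \cite{FKP,Sm}, and Floer generators of Montesinos knots in \cite{PS}. Zhang \cite{Zh} extended the other result of \cite{Z}, the existence of representations that are not binary dihedral, to all Montesinos knots with $n\geq3$.

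\subsection{Parallels with Seifert fibred and graph manifolds}
The double branched cover of an arborescent link is a graph manifold. Fintushel and Stern \cite{FS} showed that Seifert fibred homology spheres have Morse--Bott Chern--Simons functional. Boden, Herald and Kirk \cite{BHK} found graph manifold homology spheres for which this fails, by surgery on sums of torus knots. Their examples suggested the trees in Section 7.

Detcherry \cite{D}, completing joint work with Kalfagianni and Sikora, located the non-reduced points of the $SL(2,\mathbb C)$ character schemes of small Seifert manifolds. They are the exceptional abelian characters, which correspond to our flat triangles. The case $n=3$ of Theorem \ref{A} is thus a traceless counterpart of his theorem. Singularities of spaces of spherical polygons were analysed by Kapovich and Millson \cite{KaM}. We are not aware of an earlier formula or criterion that covers arbitrary trees.

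\section{Presentations of arborescent link groups}
Let $\Gamma$ be a finite planar tree with at least one edge. We use the same letter for its vertex set. When a vertex $v$ is understood, we write $e_i=vw_i$, $i\in\Z/d$, for its edges in cyclic order. The corner between $e_i$ and $e_{i+1}$ carries an integer weight $a_i$. The symmetric matrix $A$ has $A_{vv}=a_1+\dots+a_d$, has $A_{vw}=1$ for adjacent vertices, and is zero elsewhere. For $T\subseteq\Gamma$ we write $A_T$ for the principal submatrix. A \emph{node} is a vertex of valence at least $3$.

Let $[a]$ be the horizontal tangle with $a$ half twists, where the overstrand of $[1]$ runs from SW to NE. Let $+$ be the horizontal sum, and let $T'$ be the counterclockwise quarter turn of a tangle $T$. Choose a root of $\Gamma$. At any other vertex $v$, let $e_1$ point towards the root, and define recursively
\[
T_v=[a_1]+T'_{w_2}+[a_2]+\dots+T'_{w_d}+[a_d].
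\]
At the root use the same sum, preceded by $T'_{w_1}$. Joining its two upper ends and its two lower ends gives a link $K$. These are the arborescent links, that is, the closures of tangles built from integer tangles by sums and quarter turns; see \cite{BS}.

\begin{prop}\label{presentation}
The group $G$ has a presentation whose generators are the central involution $-1$, an element $h_v$ for each vertex, and an element $s_e$ for each edge. The remaining relations are
\begin{gather}
s_e^2=-1,\quad s_eh_vs_e^{-1}=h_v^{-1},\quad s_eh_ws_e^{-1}=h_w^{-1},\quad [h_v,h_w]=1\qquad(e=vw),\label{edge}\\
s_{e_{i+1}}=s_{e_i}\,h_{w_i}\,h_v^{a_i}\qquad\text{at each corner of each vertex }v.\label{corner}
\end{gather}
The link $K$ is a knot if and only if $\det A$ is odd.
\end{prop}

\begin{proof}
The group $O=G/\{\pm1\}$ has the Wirtinger presentation in which every arc is an involution. The product of the upper and the lower arc is the same at both ends of $T_v$ and between any two of its summands. Call it $h_v$.

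If $e=vw$ with $w$ further from the root, let $s_e$ be the NW end of $T'_w$. The SW end of $T_w'$ is then $s_eh_v$, the NE end is $s_eh_w$, and the SE end is both $s_eh_wh_v$ and $s_eh_vh_w$. All are involutions, so \eqref{edge} holds in $O$. Passing $T'_w$ from left to right multiplies the upper arc on the right by $h_w$, and passing $[a]$ multiplies it by $h_v^a$. For $v$ other than the root, the upper ends of $T_v$ are $s_{e_1}h_{w_1}$ on the left and $s_{e_1}$ on the right. At the root the two upper ends are equal. This gives \eqref{corner}.

Conversely, these rules label all arcs by involutions in the group defined by \eqref{edge} and \eqref{corner} modulo $-1$. The Wirtinger relations hold there, as they take the forms $(sh)s(sh)=sh^2$ and $s(sh)s=sh^{-1}$. So we have a presentation of $O$.

Orient $K$ and define $\epsilon:G\to\{\pm1,\pm\bi\}$ by sending oriented meridians to $\bi$. Lift $s_e$ and $h_v$ to $G$ so that $\epsilon(s_e)=\bi$ and $\epsilon(h_v)=1$. An element of $G$ is determined by its images in $O$ and under $\epsilon$, so the relations hold in $G$. The resulting map from the presented group to $G$ is an isomorphism modulo $-1$ and does not kill $-1$. Hence it is an isomorphism.

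Finally, the order of $\Hom(O,\Z/2)$ is $2^{|K|}$, where $|K|$ is the number of components. By the presentation it is also twice the order of the kernel of $A$ modulo $2$.
\end{proof}

Going once around $v$, the relations \eqref{corner} give
\begin{equation}\label{vertex}
h_v^{A_{vv}}\,h_{w_1}\cdots h_{w_d}=1 .
\end{equation}
Let $G_e$ be the group presented by $-1,s_e,h_v,h_w$ and \eqref{edge}. Let $G_v$ be presented by the generators and relations of all $G_e$ with $e\ni v$, together with \eqref{corner} at $v$. A representation or cocycle of $G$ is the same as a family of representations or cocycles of the $G_v$ that agree on the $G_e$.

\section{The representation space}
Fix $\rho\in R(K;\bi)$. We write $s_e$ and $h_v$ also for their images under $\rho$, and at a given vertex we abbreviate $s_{e_i}$ to $s_i$. The $s_e$ lie on the unit sphere $S^2\subset V$. The relations \eqref{edge} say that $(s_e,h_v,h_w)$ is conjugate to a triple $(\bj,e^{\bi\alpha},e^{\bi\beta})$.

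\subsection{Central vertices and polygons}
A vertex $v$ is \emph{central} if $h_v=\pm1$, and $\Lambda$ is the set of central vertices. A \emph{hinge} is an edge with both ends in $\Lambda$. The representation is abelian if and only if $\Lambda=\Gamma$.

The \emph{polygon} of $v\in\Lambda$ is $(s_1,\dots,s_d)$. The \emph{rank} $r_v$ is the dimension of its linear span, and $\Lambda_r$ is the set of central vertices of rank $r$. Let $m_v$ be the number of non-central neighbours of $v$. By \eqref{corner} we have $s_{i+1}=\pm s_i$ exactly when $w_i$ is central. So the possibilities are
\[
(m_v,r_v)=(0,1),\qquad (m_v,r_v)=(2,2),\qquad m_v\geq3\text{ and }r_v\in\{2,3\}.
\]
The vertex is \emph{flat} if $m_v\geq3$ and $r_v=2$. A central vertex of rank at least $2$ that has a central neighbour is a node. In particular, all vertices outside $\Lambda_1$ that are adjacent to $\Lambda_1$ are central nodes.

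For $e=vw$ put
\[
U_e=\{x\in V\mid x\perp s_e,\ x\text{ commutes with }h_v\text{ and }h_w\},\qquad U_v=\bigcap_{e\ni v}U_e,
\]
and let $\pi_e$ and $\pi_v$ be the orthogonal projections onto these spaces. If $v$ is not central, then $U_v$ and all $U_e$ with $e\ni v$ equal the axis of $h_v$. If $v$ is central, then $U_{e_i}=\{s_i,s_{i+1}\}^\perp$ and $\dim U_v=3-r_v$.

Write $\U_T=\bigoplus_{v\in T}U_v$ and $\U=\U_\Gamma$. The quadratic form $q=q_\rho$ on $\U$ and its symmetric operator $L$ are
\[
q(t)=\sum_{v,w}A_{vw}\langle t_v,t_w\rangle,\qquad (Lt)_v=\pi_v\sum_wA_{vw}t_w .
\]
If $F$ is the set of flat vertices, then $q'=q'_\rho$ is the restriction of $q$ to $\U_{\Gamma\setminus F}$.

\begin{lemma}\label{aligned}
Let $T$ be a subtree disjoint from $\Lambda_3$.
\begin{enumerate}
\item If each component of $T\cap\Lambda$ has at most one vertex of rank $2$, then the spaces $U_v$, $v\in T$, contain a common unit vector $\bn$.
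\item If they contain a common unit vector, then $q|_{\U_T}\cong A_T\oplus A_{T\cap\Lambda_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The plane $U_v$ is constant on each component of $\Lambda_1$, and it contains $U_w$ for every adjacent vertex $w$. At the other vertices of $T$ the space $U_v$ is a line. Suppose two of these are joined by a path with interior in $\Lambda_1$. Under the assumption of (1) they are not both central. So they are joined by a single edge $e$ which is not a hinge, and both lines equal $U_e$. This proves (1). For (2), split each $U_v$ as $\R\bn\oplus(U_v\cap\bn^\perp)$.
\end{proof}

\subsection{Angles}
For $\theta\in(\R/2\pi\Z)^\Gamma$ put $\Lambda(\theta)=\{v\mid\theta_v\in\{0,\pi\}\}$. For $v\in\Lambda(\theta)$ define $\ell_i\in[0,\pi]$ by $\cos\ell_i=\cos(\theta_{w_i}+a_i\theta_v)$. Call $\theta$ \emph{admissible} if
\begin{itemize}
\item $(A\theta)_v=0$ for each $v\notin\Lambda(\theta)$, and
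\item for each $v\in\Lambda(\theta)$ there is a closed polygon on $S^2$ with sides $\ell_1,\dots,\ell_d$.
\end{itemize}

\begin{prop}\label{angles}
For each $\rho$ there is an admissible $\theta$ such that every $h_v$ is conjugate to $e^{\bi\theta_v}$. Conversely, every admissible $\theta$ arises in this way, and the polygons of $\rho$ can be prescribed, up to rotation, among those with the required sides.
\end{prop}

\begin{proof}
On a component of $\Gamma\setminus\Lambda$ the $h_v$ have a common axis $\bn$, and we write $h_v=e^{\theta_v\bn}$. On $\Lambda$ we let $h_v=\cos\theta_v$. The two conditions follow from \eqref{vertex} and \eqref{corner}.

For the converse we first represent each $G_v$. If $v\notin\Lambda(\theta)$, put $h_u=e^{\bi\theta_u}$ for $u=v,w_1,\dots,w_d$, put $s_1=\bj$, and define the other $s_i$ by \eqref{corner}. If $v\in\Lambda(\theta)$, put $h_v=\cos\theta_v$, let the $s_i$ be the vertices of the polygon, and define the $h_{w_i}$ by \eqref{corner}. In both cases $(s_e,h_v,h_w)$ is conjugate to $(\bj,e^{\bi\theta_v},e^{\bi\theta_w})$ for each edge $e=vw$. Working outwards from the root, we can therefore conjugate these representations until they agree on all $G_e$.
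\end{proof}

\subsection{Bending}
At a hinge $e$ the image of $G_e$ commutes with the circle $e^{\R s_e}$. We may thus conjugate $\rho$ on the side of $e$ away from the root by $e^{\phi_es_e/2}$. This is the usual gluing parameter construction. Doing it at all hinges gives an analytic family $\rho_\phi$, $\phi\in\R^b$, whose members are the \emph{bendings} of $\rho$.

On each $G_v$ the representation $\rho_\phi$ is conjugate to $\rho$, so $\Lambda$, $m_v$ and $r_v$ do not change. We use these conjugations to identify the spaces $U_v$ of $\rho_\phi$ with those of $\rho$. The form of $\rho_\phi$ then becomes
\begin{equation}\label{bent}
q_\phi(t)=\sum_vA_{vv}|t_v|^2+2\sum_{e=vw}\langle t_v,J_e(\phi_e)t_w\rangle .
\end{equation}
Here $w$ is the end further from the root, and $J_e(\phi_e)$ is the rotation by $\phi_e$ about $s_e$, or the identity if $e$ is not a hinge.

\section{Arithmetic properties}

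\begin{lemma}\label{path}
Let $B\subseteq\Gamma$ be a path with $\alpha=|\det A_B|\neq0$.
\begin{enumerate}
\item If all neighbours of $B$ outside $B$ are central, then $h_v^\alpha=\pm1$ for $v\in B$.
\item Evaluation at an end of $B$ maps $\{x\in(\R/\Z)^B\mid A_Bx=0\}$ isomorphically onto $\frac1\alpha\Z/\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{vertex}, each $h_v$ with $v\in B$ is up to sign a power of the element at one end. So these elements commute, and modulo signs they satisfy the relations with matrix $A_B$. This gives (1). The group in (2) has order $\alpha$, and the same recursion shows that evaluation is injective.
\end{proof}

For knots it suffices to know the angles modulo $\pi$.

\begin{lemma}\label{modpi}
Let $K$ be a knot, and let $x\in(\R/\Z)^\Gamma$ satisfy $(Ax)_v=0$ whenever $x_v\neq0$. For each $v$ with $x_v=0$, let a closed polygon on $S^2$ be given whose $i$th side is congruent to $\pm\pi x_{w_i}$ modulo $\pi$. Then there is a representation with $\Lambda=\{v\mid x_v=0\}$ whose polygons are the given ones, up to rotation and changes of sign of their vertices.
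\end{lemma}

\begin{proof}
Choose $\theta\equiv\pi x$ modulo $\pi$, and define $\varepsilon\in(\Z/2)^\Gamma$ as follows. If $x_v\neq0$, let $(A\theta)_v=\pi\varepsilon_v$. If $x_v=0$, the given sides arise from the $\ell_i$ by replacing some of them with $\pi-\ell_i$, and we let $\varepsilon_v$ be the parity of the number replaced. Any even number of replacements can be undone by changing signs of vertices of the polygon. Adding $\pi\delta$ to $\theta$ adds $A\delta$ to $\varepsilon$. Since $\det A$ is odd we can achieve $\varepsilon=0$, and Proposition \ref{angles} applies.
\end{proof}

We shall use two kinds of polygons in this lemma. First, if $x_v=0$ and $(Ax)_v=0$, there is a suitable polygon on a great circle. Second, any three numbers in $[\pi/3,\pi/2]$ are the sides of a spherical triangle of rank $3$. Gluing such triangles along diagonals of length $\pi/2$ shows that any $d\geq3$ numbers in this interval are the sides of a polygon of rank $3$. The interval contains $\pi\lfloor\alpha/2\rfloor/\alpha$ for every integer $\alpha\geq2$.

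\begin{lemma}\label{gcd}
Let $\alpha_1,\dots,\alpha_n$ be positive integers, at most one of which is even. The equation $\sum x_i=0$ has a solution $x_i\in\frac1{\alpha_i}\Z/\Z$ with at least three non-zero entries if and only if at least two pairs $\alpha_i,\alpha_j$ are not coprime.
\end{lemma}

\begin{proof}
If $\alpha_i$ is coprime to all the others, then $x_i=0$. This proves one direction. Conversely, let primes $p$ and $p'$ divide the members of two different pairs. Both primes are odd. Place $(1/p,-1/p)$ on the first pair and $(1/p',-1/p')$ on the second, and add the two vectors. If the pairs overlap, put the positive entries at the common index, where the sum $1/p+1/p'$ is not an integer.
\end{proof}

\section{Non-degeneracy conditions}
A cocycle $\xi$ satisfies $\xi(gg')=\xi(g)+\operatorname{Ad}_{\rho(g)}\xi(g')$ and describes the first order deformation $(1+\tau\xi)\rho$. Every cocycle vanishes on $-1$, since $2\xi(-1)=0$.

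\subsection{The Zariski tangent space}

\begin{lemma}\label{edgelemma}
A cocycle $\xi$ of $G_e$, $e=vw$, is a coboundary if and only if $\pi_e\xi(h_v)=\pi_e\xi(h_w)=0$. The space of coboundaries has dimension $2$ if $e$ is a hinge, and $3$ otherwise.
\end{lemma}

\begin{proof}
We have $G_e/\{\pm1\}=\Z^2\rtimes\Z/2$, with $s_e$ acting on $\Z^2$ by $-1$. Let $W\subseteq V$ be the subspace fixed by $\Z^2$. The $\Z^2$-module $W^\perp$ has no cohomology, so projection gives $H^1(\Z^2;V)=\Hom(\Z^2,W)$. The part invariant under $s_e$ is $H^1(G_e;V)=\Hom(\Z^2,U_e)$. The subspace of $V$ fixed by $G_e$ is $\R s_e$ for a hinge, and is zero otherwise.
\end{proof}

\begin{lemma}\label{vertexlemma}
For a cocycle $\xi$ of $G_v$ put $x=\pi_v\xi(h_v)$ and $y_i=\pi_{e_i}\xi(h_{w_i})$. Then $\pi_{e_i}\xi(h_v)=x$ for all $i$. The image of the map $\xi\mapsto(x,y_1,\dots,y_d)\in U_v\oplus\bigoplus U_{e_i}$ is given by the equation
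\begin{equation}\label{balance}
\pi_v(A_{vv}x+y_1+\dots+y_d)=0 .
\end{equation}
Its kernel has dimension $3+m_v-r_v$ if $v$ is central, and $3$ otherwise.
\end{lemma}

\begin{proof}
Put $\sigma_i=\xi(s_i)$. Relation \eqref{corner} gives
\begin{equation}\label{lin}
\pi_{e_i}(\sigma_i-\sigma_{i+1})=y_i+a_i\,\pi_{e_i}\xi(h_v).
\end{equation}

Suppose $v$ is not central. Then $U_{e_i}=U_v$, and $V=U_v\oplus U_v^\perp$ as a $G_v$-module. The element $h_v$ generates a normal subgroup and rotates $U_v^\perp$ non-trivially. Hence all cocycles with values in $U_v^\perp$ are coboundaries, and they form a space of dimension $2$. For cocycles with values in $U_v$, the relations \eqref{edge} impose nothing, so \eqref{lin} is the only condition. It can be solved for the $\sigma_i$ exactly when \eqref{balance} holds, with one free parameter.

Suppose $v$ is central. After eliminating the $h_{w_i}$, the group $G_v$ has generators $-1,h_v,s_1,\dots,s_d$ and relations $s_i^2=(s_ih_v)^2=-1$. So a cocycle is an arbitrary choice of $\sigma_i\in s_i^\perp$ and $\xi(h_v)\in U_v$. Consider
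\[
\Phi:\bigoplus s_i^\perp\to\bigoplus U_{e_i},\qquad(\sigma_i)\mapsto\big(\pi_{e_i}(\sigma_i-\sigma_{i+1})\big).
\]
A vector $(\lambda_i)$ is orthogonal to the image if and only if $\lambda_i-\lambda_{i-1}\in\R s_i$ for all $i$. Both $\lambda_i$ and $\lambda_{i-1}$ are perpendicular to $s_i$, so this means that all $\lambda_i$ equal one vector of $U_v$. Together with \eqref{lin}, this shows that the image in the lemma is given by \eqref{balance}. The kernel in the lemma is $\ker\Phi$, of dimension $2d-(2d-m_v)+(3-r_v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
For $\xi\in Z^1_\rho$ put $t_v=\pi_v\xi(h_v)$. Lemma \ref{vertexlemma} shows that $Lt=0$.

Conversely, let $t\in\ker L$. For each $v$ the lemma provides a cocycle of $G_v$ with $x=t_v$ and $y_i=t_{w_i}$. By Lemma \ref{edgelemma}, the cocycles at the two ends of an edge $e$ differ on $G_e$ by a coboundary. Coboundaries extend from $G_e$ to $G_v$. Working outwards from the root, we can thus correct the cocycles so that they agree. Hence $Z^1_\rho\to\ker L$ is onto.

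The kernel of this map consists of the compatible families of elements of the kernels in Lemma \ref{vertexlemma}. The kernel at $v$ restricts onto the coboundaries of $G_e$ for each $e\ni v$. Adding one vertex at a time, we find that the compatible families have dimension
\[
3|\Gamma|+\sum_{v\in\Lambda}(m_v-r_v)-\big(3(|\Gamma|-1)-b\big).\qedhere
\]
\end{proof}

Let $c$ be the number of components of $\Gamma\setminus\Lambda$. Contracting these components gives a tree with $c+|\Lambda|$ vertices and $b+\sum m_v$ edges. So the formula can also be written as
\begin{equation}\label{second}
\dim Z^1_\rho=\nul q+2+c-\sum_{v\in\Lambda}(r_v-1).
\end{equation}

\begin{corollary}\label{nondeg}
An abelian representation is non-degenerate if and only if $\det A\neq0$. A non-abelian one is non-degenerate if and only if
\begin{enumerate}
\item no vertex is flat, and $m_v\leq3$ for all $v\in\Lambda$;
\item each component of $\Lambda$ has exactly one vertex with $m_v>0$; and
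\item the matrices $A_{\Gamma\setminus\Lambda_3}$ and $A_{\Lambda_1}$ are non-singular.
\end{enumerate}
\end{corollary}

\begin{proof}
In the abelian case $q\cong A\oplus A$, and \eqref{second} gives $\dim H^1_\rho=2\nul A$. Otherwise let $k$ be the number of components of $\Lambda$, so that $b=|\Lambda|-k$. Then
\begin{equation}\label{third}
\dim H^1_\rho=\sum_{v\in\Lambda\setminus\Lambda_1}(m_v-r_v)+\big(|\Lambda\setminus\Lambda_1|-k\big)+\nul q .
\end{equation}
All three terms are non-negative. The first two vanish exactly when (1) and (2) hold. In that case $q\cong A_{\Gamma\setminus\Lambda_3}\oplus A_{\Lambda_1}$ by Lemma \ref{aligned}.
\end{proof}

\subsection{The Morse--Bott condition}
By the implicit function theorem, a neighbourhood of $\rho$ in $R(K;\bi)$ is the zero set of an analytic map on a connected analytic manifold $\mathcal M$ with tangent space $Z^1_\rho$. The point $\rho$ is Morse--Bott exactly when this map vanishes identically. We use two consequences.
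\begin{itemize}
\item[(a)] If $\rho$ is Morse--Bott, then so are all nearby points, with the same $\dim Z^1$. This follows from the upper semicontinuity of $\dim Z^1$.
\item[(b)] If $R(K;\bi)$ contains manifolds of dimension $\dim Z^1_\rho$ arbitrarily close to $\rho$, then $\rho$ is Morse--Bott. This follows from the identity theorem.
\end{itemize}

The kernel of $q'$ is
\[
N=\{t\in\U_{\Gamma\setminus F}\mid Lt\in\U_F\}.
\]
The map $L:N\to\U_F$ has kernel $N\cap\ker L$, and $\dim\U_F=f$. If this map is onto, then $\ker L=(\operatorname{im}L)^\perp$ is orthogonal to $\U_F$, so $\ker L\subseteq N$. Therefore
\begin{equation}\label{ineq}
\nul q'\leq\nul q+f,\quad\text{with equality if and only if }L(N)=\U_F .
\end{equation}

The next lemma rests on the second order obstruction to lifting a polygon off a great circle; compare \cite{KaM}.

\begin{lemma}\label{flex}
If $\rho$ is Morse--Bott, then $L(N)=\U_F$.
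\end{lemma}

\begin{proof}
Let $v$ be flat, with $U_v=\R\bn$ and $|\bn|=1$. Choose signs $z_i=\pm s_i$ so that $z_{i+1}=z_i$ whenever $w_i$ is central. Omitting these repetitions leaves a cyclic sequence $p_1,\dots,p_m$ on the equator $S^2\cap\bn^\perp$. Here $m=m_v\geq3$, and consecutive points are linearly independent.

Given $\zeta\in\R^m$, give $p_j$ the velocity $\zeta_j\bn$. For each $i$, the velocities of $z_i$ and $z_{i+1}$ are induced by a single infinitesimal rotation $\omega_i\in\bn^\perp$. Let $\Gamma_i$ be the component of $\Gamma\setminus\{v\}$ containing $w_i$. Keep $h_v$ fixed, and rotate the representations of all $G_u$, $u\in\Gamma_i$, by $\omega_i$. This defines a cocycle of $G$. As $\rho$ is Morse--Bott, it is tangent to an analytic path $\rho_\tau$ in $\mathcal M\subseteq R(K;\bi)$.

Since $m\geq3$, we can choose $\zeta$ so that $\zeta_j$ is not a linear function of $p_j$. Then the $s_i$ span $V$ for small $\tau\neq0$, and hence on a non-empty open subset of $\mathcal M$. On that subset $h_v=\pm1$. By analyticity $h_v$ is constant on $\mathcal M$. This holds for every flat vertex.

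Now let $\zeta$ be arbitrary. On the groups $G_u$, $u\in\Gamma_i$, we have
\[
e^{-\tau\omega_i/2}\rho_\tau e^{\tau\omega_i/2}=(1+\tau^2\eta_i+O(\tau^3))\rho
\]
with a cocycle $\eta_i$. Put $t_u=\pi_u\eta_i(h_u)$ for $u\in\Gamma_i$, and $t_v=0$. By the previous paragraph $\eta_i(h_v)=0$ and $t$ vanishes on $F$. By Lemma \ref{vertexlemma}, $(Lt)_u=0$ for all $u\neq v$. So $t\in N$ and $Lt\in U_v$. It remains to find $\zeta$ with $(Lt)_v\neq0$.

Measure longitude so that right multiplication by $e^{\theta\bn}$ increases it by $\theta$ along the equator. Let $\delta_j$ be the difference in longitude from $p_j$ to $p_{j+1}$. Along $\rho_\tau$, the difference in longitude from $z_i$ to $z_{i+1}=\pm z_ih_{w_i}$ changes, modulo $\tau^3$, by two contributions. The cocycle $\eta_i$ contributes $\tau^2\langle\eta_i(h_{w_i}),\bn\rangle$. The rotation contributes nothing if $z_i=z_{i+1}$. If $(z_i,z_{i+1})=(p_j,p_{j+1})$, it moves these points to latitudes $\beta=\tau\zeta_j+O(\tau^2)$ and $\beta'=\tau\zeta_{j+1}+O(\tau^2)$ and preserves their distance. Their new difference in longitude $\delta'$ therefore satisfies
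\[
\cos\delta_j=\cos\beta\cos\beta'\cos\delta'+\sin\beta\sin\beta',
\]
so that $\delta'=\delta_j-\tau^2Q_j(\zeta)+O(\tau^3)$, where
\[
Q_j(\zeta)=\frac{(\zeta_j^2+\zeta_{j+1}^2)\cos\delta_j-2\zeta_j\zeta_{j+1}}{2\sin\delta_j}.
\]
The changes add up to zero around the closed polygon. Hence
\[
\langle(Lt)_v,\bn\rangle=\sum_i\langle\eta_i(h_{w_i}),\bn\rangle=\sum_jQ_j(\zeta).
\]
As $m\geq3$, the coefficient of $\zeta_1\zeta_2$ on the right is $-1/\sin\delta_1$. So the sum is non-zero for some $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Suppose $\rho$ is Morse--Bott. By (a) and part (1) of the theorem, $\rho_\phi$ is Morse--Bott with $\nul q_\phi=\nul q$ for small $\phi$. Lemma \ref{flex} and \eqref{ineq} give $\nul q'_\phi=\nul q+f$ for these $\phi$. The minors of $q'_\phi$ are analytic in $\phi$, so $\nul q'_\phi\geq\nul q+f$ for all $\phi$.

Conversely, assume this inequality for all $\phi$. We construct a manifold of representations of dimension $\dim Z^1_\rho$. The analysis of supports below follows a familiar pattern for null vectors of matrices indexed by trees; compare \cite{Fi}.

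\smallskip
\emph{Step 1: a generic bending.}
For small $\phi$ we have $\nul q_\phi\leq\nul q$. By the assumption, this inequality and \eqref{ineq} are therefore equalities on a small ball. Over this ball $\dim Z^1$ is constant, and the kernels $N_\phi$ of $q_\phi'$ form an analytic vector bundle.

Let $S$ be the set of vertices at which some element of this bundle is non-zero. For a dense set of $\phi$, some vector of $N_\phi$ is non-zero at every vertex of $S$. By (b) it suffices to treat these $\rho_\phi$. So we may assume that there is a local analytic section $t^*(\phi)$ whose support is $S$ for all $\phi$ near $0$. Write $t^*=t^*(0)$.

Differentiate $q'_\phi(t^*(\phi))=0$ with respect to $\phi_e$, for a hinge $e=vw$. Since $t^*(\phi)\in N_\phi$, formula \eqref{bent} gives
\[
\langle t^*_v(\phi),\,s_e\times J_e(\phi_e)t^*_w(\phi)\rangle=0 .
\]
Thus the vectors $t^*_v(\phi)$ and $J_e(\phi_e)t^*_w(\phi)$ of the plane $s_e^\perp$ are parallel.

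It follows that each component of $S\cap\Lambda$ has at most one vertex of rank $2$. Otherwise two such vertices $v,v'$ are joined by a path in $S\cap\Lambda$ with interior in $\Lambda_1$. The $s_e$ along this path agree up to sign. The rotation about them by the signed sum of the $\phi_e$ would carry the line $U_{v'}$ to the line $U_v$ for all small $\phi$, which is impossible.

\smallskip
\emph{Step 2: vertices to be kept central.}
Let $P$ be the set of vertices in $\Lambda\setminus S$ that have $m_v\geq3$ or have a neighbour in $S\cap\Lambda$. It contains $F$ and $\Lambda_3$. Put
\[
\widetilde N=\{t\in\U_S\mid Lt\in\U_P\},
\]
so that $\ker L\subseteq N\subseteq\widetilde N$. We claim that $L(\widetilde N)=\U_P$.

The image contains $\U_F$ by \eqref{ineq}, and $U_p=0$ for $p\in\Lambda_3$. Any other $p\in P$ lies on a hinge $e=pw$ with $w\in S$, and $t^*_p=0$. Let $t'$ be the restriction of $t^*$ to the component of $\Gamma\setminus\{p\}$ containing $w$. Let $t''$ be the derivative of $t^*(\phi)$ with respect to $\phi_e$ at $0$. Both lie in $\U_S$. Modulo $\U_F$, both $Lt'$ and $Lt''$ are supported at $p$, with values
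\[
\pi_pt^*_w\qquad\text{and}\qquad\pm\pi_p(s_e\times t^*_w).
\]
For $t''$ this follows by differentiating $L_\phi t^*(\phi)\in\U_F$. The vectors $t^*_w$ and $s_e\times t^*_w$ span $s_e^\perp\supseteq U_p$, which proves the claim. Consequently
\begin{equation}\label{Ntilde}
\dim\widetilde N=\nul q+\sum_{p\in P}(3-r_p).
\end{equation}

\smallskip
\emph{Step 3: deforming the remaining pieces.}
Call a hinge \emph{idle} if neither end lies in $S\cup P$. Remove from $\Gamma$ the vertices of $P$ and the idle hinges, and call the resulting components \emph{pieces}. A hinge inside a piece has both ends in $S$. The outside neighbours of a piece are central and not in $S$. Restriction to the pieces $C$ gives a splitting $\widetilde N=\bigoplus\widetilde N_C$. By Step 1, Lemma \ref{aligned}(1) applies to every piece.

We claim that for $t\in\widetilde N_C$ there is a unit vector $\bn\in\bigcap_{v\in C}U_v$ such that all $t_v$ lie in $\R\bn$. Let $D\subseteq C$ be a component of $S\cap\Lambda$. By Step 1, the $t^*_v$ with $v\in D$ are multiples of one vector, with coefficients $\mu_v\neq0$. At a vertex $v\in D$ of rank $1$, all neighbours are central and $\pi_v$ is the identity on their spaces $U_w$. So the equations $(Lt)_v=(Lt^*)_v=0$ give
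\[
\sum_{w\in D\text{ adjacent to }v}(\mu_vt_w-\mu_wt_v)=0 .
\]
This holds at all but at most one vertex of the tree $D$. Removing leaves one at a time shows that every summand vanishes. Thus $t_v/\mu_v$ is constant on $D$. If $C\not\subseteq\Lambda$, then $D$ contains a vertex of rank $2$, and the constant lies on the line given by Lemma \ref{aligned}. If $C\subseteq\Lambda$, then $C\subseteq\Lambda_1$, and either $C=D$ or $t=0$. The claim follows in both cases.

Given $t\in\widetilde N_C$, replace $h_v$ by $e^{t_v}h_v$ for $v\in C$, and keep $h_w$ at the outside neighbours. All these elements lie on the circle $e^{\R\bn}$. By the claim $\sum_wA_{vw}t_w=0$ for $v\in C$, so \eqref{vertex} still holds on $C$. Keep $s_e$ for one edge meeting $C$, and define it for the other such edges by the relations \eqref{corner} at the vertices of $C$. These elements remain perpendicular to $\bn$. We obtain compatible representations of the $G_v$, $v\in C$, depending analytically on $t$.

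Now also conjugate by the elements of a small disc in $SU(2)$ transverse to the stabiliser at $t=0$. This gives a family parametrised by a manifold $X_C$, of dimension $\dim\widetilde N_C+2$ if $C\subseteq\Lambda$ and $\dim\widetilde N_C+3$ otherwise. The parametrisation is an immersion at the base point, since $t$ is recovered from a tangent cocycle $\xi$ as $t_v=\pi_v\xi(h_v)$.

\smallskip
\emph{Step 4: assembling the pieces.}
Let $E$ be the set of edges with both ends in $P$, and put $X=\prod_CX_C\times(S^2)^E$. Keep $h_p$ fixed for $p\in P$, and let the last factor specify $s_e$ for $e\in E$. A point of $X$ then gives values to all generators, with two values for $s_e$ if $e$ is idle. It defines a representation of $G$ if these pairs of values agree and \eqref{corner} holds at all corners of vertices of $P$.

Each of these conditions, say $k$ in number, is an equality of two points of $S^2$. Near the base point they take the form $\Psi=0$ for a smooth map $\Psi:X\to\R^{2k}$. The kernel of $d\Psi$ at the base point injects into $Z^1_\rho$.

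Let $\kappa$ be the number of pieces, and $\kappa'$ the number not contained in $\Lambda$. Contracting each piece gives a tree with $\kappa+|P|$ vertices and $k-|E|$ edges. Using \eqref{Ntilde} we get
\begin{align*}
\dim X-2k&=\dim\widetilde N+2\kappa+\kappa'-2(\kappa+|P|-1)\\
&=\nul q+2+\kappa'-\sum_{p\in P}(r_p-1).
\end{align*}
In a piece $C\not\subseteq\Lambda$, each component of $C\cap\Lambda$ has exactly one vertex of rank $2$ and is adjacent to exactly two components of $\Gamma\setminus\Lambda$. Hence $\kappa'=c-\sum_{v\in\Lambda\setminus P}(r_v-1)$. By \eqref{second} we conclude that $\dim X-2k=\dim Z^1_\rho$. So $d\Psi$ is onto, and near the base point $\Psi^{-1}(0)$ is a manifold of dimension $\dim Z^1_\rho$ embedded in $R(K;\bi)$.
\end{proof}

The criterion often simplifies. Call $\Gamma$ \emph{regular} if $\det A_{\Gamma\setminus P}\neq0$ for every set $P$ of nodes, including the empty set. For such trees $A_{\Lambda_1}$ is non-singular, because the components of $\Lambda_1$ are bounded by nodes. So condition (3) of Corollary \ref{nondeg} is automatic.

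\begin{corollary}\label{regular}
\begin{enumerate}
\item If $\Gamma$ is regular, then $\rho$ is Morse--Bott if and only if no vertex is flat and $q_\rho$ is non-singular.
\item Suppose $\Gamma=\Gamma_+\sqcup\Gamma_-$ with $A_{\Gamma_+}$ positive definite and $A_{\Gamma_-}$ negative definite. Then $\rho$ is Morse--Bott if and only if no vertex is flat.
\end{enumerate}
\end{corollary}

Part (2) applies if $A$ is definite, if $A$ is strictly diagonally dominant, or if the $A_{vv}$ are non-zero and alternate in sign along the edges.

\begin{proof}
(1) Choose unit vectors in the spaces $U_v$ with $v\notin F\cup\Lambda_3$. They agree up to sign across edges that are not hinges, and by bending we can arrange this across hinges too. For this bending $\sigma$, Lemma \ref{aligned}(2) gives $q'_\sigma\cong A_{\Gamma\setminus(F\cup\Lambda_3)}\oplus A_{\Lambda_1}$, which is non-singular. So the criterion becomes $\nul q_\rho+f=0$.

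(2) If $t=t_++t_-$ lies in the kernel of $q$ or of $q'$, then $0=\langle Lt,t_+-t_-\rangle=q(t_+)-q(t_-)$, so $t=0$. The criterion becomes $f=0$.
\end{proof}

\begin{example}
Flat vertices are not the only obstruction. Take two adjacent vertices of weight $0$, and attach two leaves of weight $3$ to each. This tree is regular with $\det A=-45$, so $K$ is a knot. The angles $0$ at the nodes and $2\pi/3$ at the leaves are admissible. They give a circle of bendings, with both nodes of rank $2$ and no flat vertex. For a suitable origin of $\phi$, the form $q_\phi$ is $A$ with the entries of the hinge replaced by $\cos\phi$. Its determinant is $36-81\cos^2\phi$. The four points with $\cos\phi=\pm2/3$ have $\dim H^1=2$ and are not Morse--Bott. All others are Morse--Bott with $\dim H^1=1$.
\end{example}

\section{Montesinos and pretzel knots}
A Montesinos link with denominators $\alpha_1,\dots,\alpha_n\geq2$, $n\geq3$, is given by a tree with a single node $o$. The components of $\Gamma\setminus\{o\}$ are paths, called arms, with determinants $\pm\alpha_i$. For the pretzel link $P(p_1,\dots,p_n)$ we have $\alpha_i=|p_i|$.

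\begin{prop}\label{montesinos}
A representation $\rho$ of a Montesinos link is Morse--Bott if and only if $o$ is not flat. If $\det A\neq0$, then
\[
\dim H^1_\rho=\begin{cases}m_o-3&\text{if $o$ is central of rank $3$,}\\ m_o-2&\text{if $o$ is flat,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
Two vertices of rank at least $2$ in one component of $\Lambda$ would both be nodes, so this does not occur. Lemma \ref{aligned} gives $q\cong A_{\Gamma\setminus\Lambda_3}\oplus A_{\Lambda_1}$ for $\rho$ and all its bendings. If $\rho$ is non-abelian, then $\Lambda_1$ is a union of arms.

If $o$ is not flat, then $f=0$ and the criterion of Theorem \ref{B}(2) holds. If $o$ is flat, then $f=1$, while $q'\cong A_{\Gamma\setminus\{o\}}\oplus A_{\Lambda_1}$ is non-singular. So the criterion fails. If $\det A\neq0$, then $q$ is non-singular, and the dimensions follow from Corollary \ref{nondeg} and \eqref{third}.
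\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Since $K$ is a knot, $\det A$ is odd, and so at most one $\alpha_i$ is even.

Suppose $o$ is flat for some $\rho$, with $U_o=\R\bn$. Then $h_{w_i}=\pm e^{\pi x_i\bn}$ with $x_i\in\R/\Z$, and at least three $x_i$ are non-zero. We have $\alpha_ix_i=0$ by Lemma \ref{path}(1), and $\sum x_i=0$ by \eqref{vertex}. Conversely, by Lemma \ref{path}(2) any such $x_i$ extend to a solution of $Ax=0$ with $x_o=0$. Lemma \ref{modpi} then gives a representation for which $o$ is flat. The first assertion follows from Lemma \ref{gcd} and Proposition \ref{montesinos}.

If $n=3$ and $o$ is never flat, the proposition gives $H^1_\rho=0$ for all $\rho$. If $n\geq4$, take $x_o=0$ and $x_i=\lfloor\alpha_i/2\rfloor/\alpha_i$, extended over the arms, together with a polygon of rank $3$ with sides $\pi x_i$. Lemma \ref{modpi} gives a representation with $\dim H^1_\rho=n-3>0$.
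\end{proof}

In particular, a pretzel knot $P(p,q,r)$ with $|p|,|q|,|r|\geq2$ has non-degenerate representation space if and only if one of the three numbers is coprime to the other two. This holds for $P(3,3,5)$. It fails for $P(3,5,15)$, although no prime divides all three numbers.

\begin{remark}
Proposition \ref{montesinos} confirms the dimension $n-3$ predicted in \cite[Section 5]{Z}. However, the components of that dimension in $R(K;\bi)/SU(2)$ need not be spheres, as was expected in \cite[Section 3]{Z}. A standard example of a polygon space shows this. Take a Montesinos knot with $n\geq5$ and $\sum_{i\geq4}1/\alpha_i<1/6$. Use the sides $\pi\lfloor\alpha_i/2\rfloor/\alpha_i$ for $i\leq3$ and $\pi/\alpha_i$ for $i\geq4$. Once the third side is fixed, the short sides can turn freely, and the first two sides close the polygon in exactly two ways. These polygons modulo rotation form two tori of dimension $n-3$. They give components of $R(K;\bi)/SU(2)$, because $h_o$ and the polygon determine $\rho$, and the traces of the $h_v$ take only finitely many values.
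\end{remark}

\section{Relation to the subset sum problem}
The subset sum problem asks, for positive integers $c_0,c_1,\dots,c_k$ in binary, whether $\sum_{i\in I}c_i=c_0$ for some $I\subseteq\{1,\dots,k\}$. It is NP-complete \cite{GJ}. We may assume $k\geq2$.

Let $M$ be the least power of $3$ with odd exponent that exceeds $c_0+\dots+c_k$. Then $M-1$ is coprime to $15M$. Choose odd integers $a,p_1,\dots,p_k$ between $3$ and $45M$ such that
\[
p_i\equiv c_i,\qquad(a+2c_0)(M-1)\equiv M\pmod{15M}.
\]
With $a_I=a+2\sum_{i\in I}p_i$ we then have
\begin{equation}\label{subset}
\sum_{i\in I}c_i=c_0\iff 15M\text{ divides }a_I(M-1)-M .
\end{equation}

We specify a tree by its diagonal weights $A_{vv}$, which may be distributed over the corners in any way.
\begin{itemize}
\item Start with a path $o,u,l$ with weights $a,1,M$.
\item Let $B_0$ be a path with weights $5,0,-6$. Join its middle vertex $y_0$ to $u$.
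\item For $1\leq i\leq k$, let $B_i$ be a path with weights $2,1,2,(p_i+1)/2$. Join its second vertex $y_i$ to $o$.
\end{itemize}
The nodes are $o,u,y_0,\dots,y_k$. The path $B_0$ has determinant $1$, and its two arms at $y_0$ have determinants $5$ and $-6$. For $i\geq1$, the path $B_i$ has determinant $-1$, and its arms at $y_i$ have determinants $2$ and $p_i$.

Taking the Schur complement of $A_{B_0}$ adds $30$ to the weight of $u$. That of $A_{B_i}$ adds $2p_i$ to the weight of $o$. Let $T$ consist of $o,u,l$, the $B_i$ with $i\in I$, and possibly $B_0$. Then
\begin{equation}\label{detT}
\det A_T=\pm\big(a_I(\gamma M-1)-M\big),
\end{equation}
where $\gamma=31$ if $B_0\subseteq T$ and $\gamma=1$ otherwise. This number is odd, so the tree defines a knot $K$. The other components that arise by removing nodes are the $B_i$, their arms, the leaf $l$, and subtrees of determinant $\pm a_I$ or $\pm(\gamma M-1)$. So the tree is regular.

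\begin{prop}\label{reduction}
If the subset sum instance has no solution, then $R(K;\bi)$ is non-degenerate. If it has a solution, then $R(K;\bi)$ is not Morse--Bott.
\end{prop}

\begin{proof}
Let $\rho$ be non-abelian. If the vertex to which $B_i$ is attached is central, then all of $B_i$ is central by Lemma \ref{path}(1). So $m_u\leq2$ if $u$ is central. If $o$ is central, then $m_o\leq1$, and hence $m_o=0$. Thus $m_v\leq3$ throughout $\Lambda$.

Condition (2) of Corollary \ref{nondeg} holds as well. Indeed, two vertices with $m_v>0$ in one component of $\Lambda$ would be nodes joined by a central path. Neither can be a $y_i$, since then $B_i$ and its attaching vertex would be central. Neither can be $o$. This leaves only $u$. We conclude that $\rho$ is degenerate if and only if some $y_j$ is flat.

Suppose $y_j$ is flat. Remove the central vertices with $m_v=3$, and let $T$ be the component containing $o,u,l$. By Lemma \ref{aligned} we can write $h_v=\pm e^{\pi x_v\bn}$ on $T$, and \eqref{vertex} gives $A_Tx=0$ in $(\R/\Z)^T$. The order of each $x_v$ divides the odd number \eqref{detT}.

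Since $y_j$ is flat, its three neighbours have a common axis. By \eqref{vertex} and Lemma \ref{path}(1), the value of $x$ at the attaching vertex is a sum of two non-zero elements of $\R/\Z$, annihilated by the determinants of the two arms. If $j\geq1$, then $x_o$ has even order, which is impossible. So $j=0$, $\gamma=1$, and $x_u$ has order $15$. As $Mx_l=-x_u$, the order of $x_l$ is $15M$. By \eqref{detT} and \eqref{subset}, the instance has a solution.

Conversely, let $I$ be a solution. The element $x_o=(15M-1)/(30M)$ of $\R/\Z$ has order $15M$. Choose $x_l$ of order $15M$ with $(M-1)x_l=x_o$, and put $x_u=-Mx_l$. By \eqref{subset}, these values solve the homogeneous system of the path with weights $a_I,1,M$. Since $\det A_{B_i}=-1$, they extend over the $B_i$ with $i\in I$ to a solution of $A_Tx=0$.

On the remaining paths put $x_{y_i}=0$ and use Lemma \ref{path}(2) on the arms. For $i\geq1$, give the two neighbours of $y_i$ in $B_i$ the values $1/2$ and $(p_i-1)/(2p_i)$. These values and $x_o$ lie in $[1/3,1/2]$, so the required triangle at $y_i$ exists. On the two leaves of $B_0$ choose values of orders $5$ and $3$ with sum $-x_u$. Then $(Ax)_v=0$ at all vertices other than the $y_i$ with $i\geq1$, $i\notin I$. At those with $x_v=0$ we choose polygons on great circles. Lemma \ref{modpi} gives a representation for which $y_0$ is flat. It is not Morse--Bott by Corollary \ref{regular}(1).
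\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The tree is computed in polynomial time, so Proposition \ref{reduction} gives both hardness statements. It remains to show that degeneracy is in NP.

By Proposition \ref{angles}, we must certify the existence of an admissible $\theta$, with polygons, that violates a condition of Corollary \ref{nondeg}. The set $\Lambda(\theta)$ determines the numbers $m_v$. A vertex with $m_v\geq3$ can be made flat exactly when some signed sum of its side lengths lies in $2\pi\Z$. If condition (1) holds, then conditions (2) and (3) depend only on $\Lambda(\theta)$ and $A$.

Represent each $\theta_v$ in $(-\pi,\pi]$. The certificate specifies $\Lambda(\theta)$, the values of $\theta$ on it, the signs of the other $\theta_v$, and the integers $(A\theta)_v/2\pi$ for $v\notin\Lambda(\theta)$. It also specifies the violated condition, and for a flat vertex the signed sum and its value. These data have polynomial size, and they make all side lengths affine functions of $\theta$.

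A polygon with sides $\ell_1,\dots,\ell_d$ exists if and only if there are diagonals $\delta_0,\dots,\delta_d\in[0,\pi]$ with $\delta_0=\delta_d=0$ such that each triple $(\delta_{i-1},\ell_i,\delta_i)$ satisfies the triangle inequalities and has sum at most $2\pi$. After division by $\pi$, we are left with a system of rational linear equations and strict or weak inequalities. Its solvability is decidable in polynomial time by linear programming.
\end{proof}

\begin{remark}
The instances without solution give knots with non-degenerate representation space whose trees have a node of arbitrarily high valence, in contrast with Theorem \ref{A}. The size of the input in Theorem \ref{C} is that of the weighted tree. We make no claim about hardness in terms of the crossing number.
\end{remark}

\end{document}
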